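\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\down}{{\downarrow}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep}

\title{The frontier of axiomatizability for probabilistic dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
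We show that independence and identical distribution of random vectors can be
axiomatized together: the known axioms for the two notions become complete once two
interaction rules are added. This answers a question of Hannula and Virtema.
We then determine how far such results extend. Consider any class of inclusion,
marginal identity, marginal distribution equivalence, dependence, independence and
conditional independence atoms that is specified by bounds on arity. We prove that its
implication problem is in $\PTIME$, is $\PSPACE$-complete, or is not recursively
enumerable. There are exactly three maximal decidable classes. Each has Armstrong
models, and one finite set of rules, which uses one auxiliary atom, is complete for
each of them.
\end{abstract}

\section{Introduction}

The \emph{implication problem} for a class of dependencies asks whether every model of
a finite set of them satisfies a given further dependency. Complete rules of inference
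were found by Armstrong \cite{Arm} for functional dependencies, by Casanova, Fagin and
Papadimitriou \cite{CFP} for inclusion dependencies, and by Geiger, Paz and Pearl
\cite{GPP} for independence of random vectors. Classes that behave well separately need
not behave well together. Functional and inclusion dependencies, for instance, have an
undecidable joint implication problem \cite{CV,Mit}.

\emph{Team semantics} \cite{Hod,Vaa} treats dependencies as atomic formulae that are
evaluated on sets of assignments. In \emph{probabilistic team semantics}
\cite{DHKMV,HHKKV} these sets carry a probability distribution, which makes room for
quantitative atoms. The main ones are probabilistic independence, \emph{marginal
identity} (two tuples have the same distribution), and \emph{marginal distribution
equivalence} (they have the same distribution up to a renaming of values).

Hannula and Virtema \cite{HV} axiomatized marginal identity and asked whether it can be
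axiomatized together with independence. These two atoms are what one needs to say that
a finite sample is i.i.d., exchangeable, stationary or $m$-dependent. As Hirvonen
\cite{Hir1} points out, neither completeness proof adapts to the combination. The chase
of \cite{HV} adds rows and thereby destroys independence, and the counterexamples of
\cite{GPP} do not respect identities.

Later progress on combining these atoms has concerned identities between \emph{single}
variables. Hirvonen axiomatized unary marginal identity and unary distribution
equivalence together with functional dependence \cite{Hir1}, and together with
independence \cite{Hir2}. Extensions of these results and of \cite{HV} to annotated
relations appear in \cite{Hir3,HIV}. Among the problems listed as open in \cite{Hir3}
are distribution equivalence of arbitrary arity, independence combined with the unary
forms of dependence, marginal identity and distribution equivalence, and the complexity
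of marginal identity. On the negative side, Li \cite{Li} and K\"uhne and Yashfe
\cite{KY} proved that implication for conditional independence is undecidable. Li's
proof also covers independence combined with functional dependence.

\medskip\noindent{\bf Our contribution.}
We answer the question of Hannula and Virtema affirmatively, for tuples of any length
(Theorem~\ref{thm:joint}). Two interaction rules suffice. We then classify all classes
of the atoms mentioned above that are given by bounds on arity
(Theorem~\ref{thm:main}). Exactly three of them are maximal among the decidable ones.
For these we give complete rules, Armstrong models and the complexity of implication.
Over probability distributions this settles the three problems just quoted from
\cite{Hir3}. A class contained in none of the three has no effective axiomatization.
To show this we need undecidability at the lowest arities, in particular for
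conditional independence statements about three single variables, and we prove it
directly.

Several earlier ideas enter the proofs. Our models for independence are described by
M\"obius parameters \cite{DR} and cumulants \cite{SZ}, and the description of
independence through sets that do not split goes back to \cite{GPP,Mat}. We prescribe
cumulants of partial assignments so that independence, marginal identity and inclusion
are all controlled at once. The interaction rules have relational counterparts in the
work of Hannula, Kontinen and Link \cite{HKL}. The counting rules are a form of the
cycle rules of \cite{CKV,Hir1}. Models made of independent shared coins are familiar
from information diagrams \cite{Yeu}. As in \cite{CV,Mit,Li,KY}, undecidability comes
from a word problem.

\section{Dependencies in probabilistic team semantics}

Let $V$ be a finite set of variables. A \emph{probabilistic team} $\X$ over $V$, or
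\emph{team} for short, is a probability distribution on a finite set of assignments of
values to $V$. We regard the variables as random variables on $\X$. A \emph{value} of a
tuple $\vec x$ always means a value of positive probability. For a list $I$ of
positions, $\vec x_I$ is the corresponding subtuple, and $\emptyset$ is the empty tuple.
Letters without arrows denote single variables.

\begin{definition}[Atoms]
We consider six kinds of atoms. In the first two, $\vec x$ and $\vec y$ have equal length.
\begin{itemize}
\item \textbf{Inclusion} $\vec x\subseteq\vec y$: every value of $\vec x$ is a value of $\vec y$.
\item \textbf{Marginal identity} $\vec x\approx\vec y$: the tuples have the same distribution.
\item \textbf{Marginal distribution equivalence} $\vec x\approx^*\vec y$: the
probabilities of the values of $\vec x$ and of $\vec y$ form the same multiset.
\item \textbf{Dependence} $\vec x\to\vec y$: the value of $\vec x$ determines that of $\vec y$.
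\item \textbf{Independence} $\vec x\ind\vec y$: the tuples are stochastically independent.
\item \textbf{Conditional independence} $\vec x\ind_{\vec z}\vec y$: they are
independent given each value of $\vec z$.
\end{itemize}
The \emph{arity} of $\vec x\to\vec y$ is the length of $\vec x$. The arity of any other
atom is the greatest length of its tuples.
\end{definition}

An atom $\vec x\to\vec y$ is read as the conjunction of the atoms $\vec x\to y_i$,
which are often written $=\!\!(\vec x,y_i)$. The atom $\emptyset\to y$ says that $y$ is
constant. Conditional independence with $\vec z=\emptyset$ is independence.

We write $\Sigma\models\sigma$ if every team that satisfies the finite set $\Sigma$
satisfies $\sigma$. A class $\cD$ of atoms \emph{has Armstrong teams} if, for each
finite $\Sigma\subseteq\cD$ over $V$, some team satisfies exactly those atoms of $\cD$
over $V$ that $\Sigma$ implies.

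\begin{definition}[Arity classes]
An \emph{arity class} is obtained by choosing, for each of the six kinds, either no
atoms, or all atoms of arity at most some $k\geq 1$, or all atoms. For dependence atoms
$k=0$ is allowed as well.
\end{definition}

Table~\ref{tab:classes} defines three arity classes. The rules mentioned in our main
theorem are given in the next two sections.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
 & $\subseteq$ and $\approx$ & $\approx^*$ & $\to$ & $\ind$\\
\midrule
$\cA$ & any & $1$ & $0$ & any\\
$\cB$ & $1$ & any & any & none\\
$\cC$ & $1$ & $1$ & $1$ & any\\
\bottomrule
\end{tabular}
\caption{The maximal decidable classes. Entries are bounds on arity. None of the classes
contains conditional independence atoms with a nonempty condition.}
\label{tab:classes}
\end{table}

\begin{theorem}\label{thm:main}
Let $\cD$ be an arity class.
\begin{enumerate}[label=(\roman*)]
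\item Suppose $\cD$ is contained in $\cA$, $\cB$ or $\cC$. Then the rules of
Tables~\ref{tab:core} and~\ref{tab:more} are sound and complete for $\cD$, and $\cD$ has
Armstrong teams. Its implication problem is $\PSPACE$-complete if $\cD$ contains
inclusion or marginal identity atoms of unbounded arity, and is in $\PTIME$ otherwise.
\item In every other case the implication problem for $\cD$ is not recursively
enumerable. Hence $\cD$ has no sound and complete proof system with effectively
checkable proofs.
\end{enumerate}
\end{theorem}

Section~\ref{sec:joint} treats marginal identity and independence.
Section~\ref{sec:three} builds on it to prove (i), and Section~\ref{sec:undec} proves (ii).

\section{Joint axiomatization of marginal identity and independence}\label{sec:joint}

Call $\vec x\approx\vec y$ \emph{proper} if neither side repeats a variable, and call
$\vec x\ind\vec y$ \emph{proper} if $\vec x\vec y$ does not repeat a variable. These are
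the atoms studied in \cite{HV} and \cite{GPP}. Table~\ref{tab:core} lists the rules of
those papers, followed by two interaction rules. As an example, the product rule derives
$xy\approx yx$ from $x\ind y$ and $x\approx y$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
(M1) & $\vdash\vec x\approx\vec x$\\
(M2) & $\vec x\approx\vec y\vdash\vec y\approx\vec x$\\
(M3) & $\vec x\approx\vec y\vdash\vec x_I\approx\vec y_I$, for any list $I$ of positions\\
(M4) & $\vec x\approx\vec y,\ \vec y\approx\vec z\vdash\vec x\approx\vec z$\\
\midrule
(I1) & $\vdash\vec x\ind\emptyset$\\
(I2) & $\vec x\ind\vec y\vdash\vec y\ind\vec x$\\
(I3) & $\vec x\ind\vec y\vdash\vec x\ind\vec z$, if every variable of $\vec z$ occurs in $\vec y$\\
(I4) & $\vec x\ind\vec y,\ \vec x\vec y\ind\vec z\vdash\vec x\ind\vec y\vec z$\\
\midrule
Transfer & $\vec x\vec y\approx\vec x'\vec y',\ \vec x\ind\vec y\vdash\vec x'\ind\vec y'$,
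 where $|\vec x|=|\vec x'|$\\
Product & $\vec x\approx\vec x',\ \vec y\approx\vec y',\ \vec x\ind\vec y,\
 \vec x'\ind\vec y'\vdash\vec x\vec y\approx\vec x'\vec y'$\\
\bottomrule
\end{tabular}
\caption{Rules for marginal identity and independence.}
\label{tab:core}
\end{table}

\begin{theorem}\label{thm:joint}
Let $\Sigma$ be a finite set of proper atoms over $V$. There is a team $\X$ with full
support and rational weights such that the following are equivalent for every proper
atom $\sigma$ over $V$:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ is derivable from $\Sigma$ by the rules of Table~\ref{tab:core}, using
proper atoms only;
\item $\Sigma\models\sigma$;
\item $\X\models\sigma$.
\end{enumerate}
\end{theorem}

The rules are plainly sound for random variables on any probability space. Thus the
theorem also shows that implication among proper atoms is unaffected by allowing
infinite distributions.

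We first give combinatorial conditions that guarantee derivability. We then construct a
model of $\Sigma$ in which every true atom meets these conditions.

\subsection{From split tuples to derivations}

Let $\sim$ be the least equivalence relation on repetition-free tuples such that
$\vec x_I\sim\vec y_I$ whenever $\vec x\approx\vec y\in\Sigma$ and $I$ is a list of
distinct positions. Then $\vec u\sim\vec v$ implies both $\vec u_I\sim\vec v_I$ and
$\Sigma\vdash\vec u\approx\vec v$.

A \emph{splitting} of $\vec u$ is a partition of its positions into nonempty sets $I$
and $J$ such that, for some $\vec v\sim\vec u$ and some $\vec x\ind\vec y\in\Sigma$, the
variables of $\vec v_I$ occur in $\vec x$ and those of $\vec v_J$ occur in $\vec y$. In
this case:
\begin{itemize}
\item $\Sigma\vdash\vec u_I\ind\vec u_J$, by the transfer rule;
\item every subtuple of $\vec u$ that meets both $I$ and $J$ has a splitting.
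\end{itemize}
A tuple with a splitting is \emph{split}. This property is invariant under $\sim$. It
does not depend on the order of the variables, so we also apply it to sets. Single
variables are never split.

A set \emph{straddles} $\vec x\ind\vec y$ if it consists of variables of $\vec x\vec y$
and meets both $\vec x$ and $\vec y$. For proper atoms, consider the conditions
\begin{align}
&\text{every set that straddles $\vec x\ind\vec y$ is split;}\label{eq:cind}\\
&\text{for every nonempty $I$, either $\vec x_I\sim\vec y_I$, or both $\vec x_I$ and
$\vec y_I$ are split.}\label{eq:cid}
\end{align}

\begin{lemma}\label{lem:derive}
If \eqref{eq:cind} holds, then $\Sigma\vdash\vec x\ind\vec y$. If \eqref{eq:cid} holds,
then $\Sigma\vdash\vec x\approx\vec y$.
\end{lemma}

\begin{proof}
Both claims are proved by induction on length. We use (I2), (I3) and (M3) without mention.

Assume \eqref{eq:cind}. If one side is empty, apply (I1). Otherwise $\vec x\vec y$ has a
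splitting. Write its two parts as $\vec x_1\vec y_1$ and $\vec x_2\vec y_2$, where
$\vec x_i$ comes from $\vec x$ and $\vec y_i$ from $\vec y$. Then
$\vec x_1\vec y_1\ind\vec x_2\vec y_2$ is derivable, and so are $\vec x_1\ind\vec y_1$
and $\vec x_2\ind\vec y_2$ by the induction hypothesis. Rule (I4) gives
$\vec x_1\ind\vec y_1\vec x_2\vec y_2$. Applied to $\vec x_2\ind\vec y_2$ and
$\vec x_2\vec y_2\ind\vec y_1$, it gives $\vec x_2\ind\vec y$. A third application, to
$\vec y\ind\vec x_2$ and $\vec y\vec x_2\ind\vec x_1$, gives $\vec y\ind\vec x$.

Assume \eqref{eq:cid}. If $\vec x\sim\vec y$ we are done. Otherwise $\vec x$ has a
splitting $(I,J)$, and $\vec x_I\ind\vec x_J$ is derivable. Let $L$ be a set of positions
that meets both $I$ and $J$. Then $\vec x_L$ is split, and so $\vec y_L$ is split by
\eqref{eq:cid}. By the first claim, $\vec y_I\ind\vec y_J$ is derivable. The induction
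hypothesis gives $\vec x_I\approx\vec y_I$ and $\vec x_J\approx\vec y_J$, and the product
rule finishes the proof.
\end{proof}

The proof also yields a recursive test for \eqref{eq:cind}. Suppose that both sides are
nonempty. Reject if $\vec x\vec y$ is not split. Otherwise pick any splitting, and test
$\vec x_1\ind\vec y_1$ and $\vec x_2\ind\vec y_2$. This is correct because all sets that
meet both parts are split. The test makes $O(|V|)$ recursive calls.

\subsection{From weights to probabilistic teams}

Fix a finite set $A$ and a further value $*$. A \emph{pattern} is a partial function $a$
from $V$ to $A$, and $|a|$ is the size of its domain. We write $\vec x\mapsto\vec t$ for
the pattern that maps each $x_i$ to $t_i$. An assignment $V\to A\cup\{*\}$ is determined
by its \emph{marked part}, the pattern obtained by deleting the variables mapped to $*$.

The next lemma shows that, up to scaling, the probabilities of patterns can be
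prescribed almost freely.

\begin{lemma}\label{lem:realize}
Let $m$ map patterns to nonnegative integers. Suppose that $m(\emptyset)=1$, and that
$m(a)=0$ implies $m(b)=0$ for all $b\supseteq a$. For every small enough $p>0$ there is a
team $\X$ in which each pattern $a$ is extended with probability $p^{|a|}m(a)$. Its
support consists of the assignments whose marked part $a$ has $m(a)>0$. Moreover, for
proper atoms,
\begin{enumerate}[label=(\roman*)]
\item $\X\models\vec x\approx\vec y$ if and only if
$m(\vec x_I\mapsto\vec t\,)=m(\vec y_I\mapsto\vec t\,)$ for all $I$ and $\vec t$;
\item $\X\models\vec x\ind\vec y$ if and only if $m(a\cup b)=m(a)m(b)$ whenever
$\Dom(a)$ lies in $\vec x$ and $\Dom(b)$ lies in $\vec y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the assignment with marked part $a$ the weight
\[
\sum_{b\supseteq a}(-1)^{|b|-|a|}\,p^{|b|}\,m(b).
\]
This is zero if $m(a)=0$. Otherwise it is $p^{|a|}(m(a)+O(p))$, which is positive for
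small $p$. The total weight of the assignments that extend $a$ is
\[
\sum_{b\supseteq a}p^{|b|}m(b)\sum_{a\subseteq c\subseteq b}(-1)^{|b|-|c|}=p^{|a|}m(a).
\]
Taking $a=\emptyset$ shows that we have a distribution.

The conditions in (i) and (ii) are clearly necessary. For sufficiency, note that the
indicator of $x=*$ equals $1$ minus the sum of the indicators of $x=t$ for $t\in A$. Hence
the indicator of any event $\vec x=\vec s$ is a linear combination of indicators of
patterns $\vec x_I\mapsto\vec t$, with coefficients that depend only on $\vec s$.
\end{proof}

Call two patterns \emph{equivalent} if they can be written as $\vec u\mapsto\vec t$ and
$\vec v\mapsto\vec t$ with $\vec u\sim\vec v$. A \emph{weighting} $\kappa$ maps nonempty
patterns to nonnegative integers, is constant on equivalence classes, and is zero exactly
on the patterns with a split domain. It determines
\[
\mu(a):=\sum_{\pi}\ \prod_{B\in\pi}\kappa(a{\restriction}B),
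\]
where $\pi$ ranges over the partitions of $\Dom(a)$. This is the formula for moments in
terms of cumulants. We have $\mu(\emptyset)=1$, and the partition into singletons shows
that $\mu$ is positive everywhere.

\begin{lemma}\label{lem:weights}
Let $\kappa$ be a weighting, and let $\vec x\ind\vec y$ and $\vec x\approx\vec y$ below be proper.
\begin{enumerate}[label=(\roman*)]
\item For each atom of $\Sigma$, the function $\mu$ satisfies the corresponding
condition of Lemma~\ref{lem:realize}.
\item If $\mu(a)=\mu(a{\restriction}\vec x)\,\mu(a{\restriction}\vec y)$ for some pattern
$a$ with domain $\vec x\vec y$, then \eqref{eq:cind} holds.
\item If $\mu(\vec x_I\mapsto\vec t_I)=\mu(\vec y_I\mapsto\vec t_I)$ for all $I$, then
$\kappa(\vec x_I\mapsto\vec t_I)=\kappa(\vec y_I\mapsto\vec t_I)$ for all nonempty $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\vec x\approx\vec y\in\Sigma$, the sums for $\vec x_I\mapsto\vec t$ and
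$\vec y_I\mapsto\vec t$ agree term by term.

For patterns $a$ and $b$ with disjoint domains, $\mu(a\cup b)-\mu(a)\mu(b)$ is the sum of
the terms of those partitions that have a block meeting both domains. If all such blocks
are split, the sum is zero. If some such block $B$ is not split, the partition into $B$
and singletons contributes a positive term. This proves (i) and (ii).

Item (iii) follows by induction on $|I|$, because $\mu(a)-\kappa(a)$ is a fixed
polynomial in the values of $\kappa$ on proper restrictions of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $A=V$. Choose a weighting that takes different values on inequivalent patterns whose
domains are not split. Let $\X$ be given by Lemma~\ref{lem:realize} for $m=\mu$ and a
rational $p$. Then $\X$ has full support, and $\X\models\Sigma$ by
Lemma~\ref{lem:weights}(i). It remains to show that every proper atom true in $\X$ is
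derivable.

For $\vec x\ind\vec y$, Lemma~\ref{lem:weights}(ii) gives \eqref{eq:cind}. For
$\vec x\approx\vec y$, apply Lemma~\ref{lem:weights}(iii) with a repetition-free
$\vec t$. For each $I$, the patterns $\vec x_I\mapsto\vec t_I$ and
$\vec y_I\mapsto\vec t_I$ then either both have split domains or are equivalent. As
$\vec t$ has no repetitions, equivalence means that $\vec x_I\sim\vec y_I$. Thus
\eqref{eq:cid} holds. In both cases Lemma~\ref{lem:derive} applies.
\end{proof}

\section{The three axiomatizable classes}\label{sec:three}

We now admit all atoms, whether proper or not, and add the rules of
Table~\ref{tab:more}. They use an auxiliary atom $\vec x\preceq\vec y$, which says that
$\vec x$ has at most as many values as $\vec y$. Some such device is needed for a finite
system, since Hirvonen \cite{Hir1} showed that dependence with unary $\approx$ and
$\approx^*$ has no finite axiomatization in its own language. In atoms formed with $\to$,
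$\approx^*$ and $\preceq$ we identify tuples with sets of variables.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
(D) & Armstrong's rules for $\to$ (reflexivity, augmentation, transitivity)\\
(A1) & $\vec x\approx\vec y\vdash\vec x\subseteq\vec y$, and (M3), (M4) with $\subseteq$ in place of $\approx$\\
(A2) & $\vec x\subseteq\vec x',\ \vec y\subseteq\vec y',\ \vec x'\ind\vec y'\vdash\vec x\vec y\subseteq\vec x'\vec y'$\\
(A3) & $uv\subseteq ww,\ \sigma\vdash\sigma'$, if $\sigma'$ arises from $\sigma$ by replacing some occurrences of $u$ by $v$\\
(A4) & $\vec x\ind\vec y,\ \vec y\to\vec z\vdash\vec x\ind\vec z$\\
(A5) & $u\ind u\vdash\emptyset\to u$\\
(A6) & $u\subseteq v,\ \emptyset\to v\vdash u\approx v$\\
\midrule
(S1) & $\approx^*$ is symmetric and transitive, and $\preceq$ is transitive\\
(S2) & $\vec x\approx\vec y\vdash\vec x\approx^*\vec y$, \quad and \quad $\vec x\to\vec y,\ \vec y\to\vec x\vdash\vec x\approx^*\vec y$\\
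(S3) & each of $\vec x\subseteq\vec y$, \ $\vec x\approx^*\vec y$ \ and \ $\vec y\to\vec x$ \ yields $\vec x\preceq\vec y$\\
(S4) & $\vec x\subseteq\vec y,\ \vec y\preceq\vec x\vdash\vec y\subseteq\vec x$\\
(S5) & $\vec x\to\vec y,\ \vec x\preceq\vec y\vdash\vec y\to\vec x$\\
\bottomrule
\end{tabular}
\caption{Further rules.}
\label{tab:more}
\end{table}

Rules (S4) and (S5) are sound because an injection or a surjection between finite sets of
equal size is a bijection. Soundness of the other rules is immediate. For each of the
three classes we construct a model of $\Sigma$ in which every true atom of the class is
derivable. This gives completeness and Armstrong teams at the same time.

\subsection{Saturation and unary atoms}

Let $\cN$ be a family of subsets of $V$ that contains $\emptyset$, all singletons, and the
sides of all $\to$ and $\approx^*$ atoms under consideration. The \emph{small} atoms are
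$u\subseteq v$ and $u\approx v$ for $u,v\in V$, and $X\to Y$, $X\approx^*Y$ and
$X\preceq Y$ for $X,Y\in\cN$. We call $\Sigma$ \emph{saturated} if it contains
\begin{enumerate}[label=(s\arabic*)]
\item all unary projections of its inclusion and marginal identity atoms;
\item every small atom that follows from its small atoms by one rule, or from its
dependence atoms by any number of applications of (D);
\item $\emptyset\to w$, whenever it contains $\vec x\ind\vec y$, $x_i\to w$ and $y_j\to w$.
\end{enumerate}
The atoms in (s3) are derivable by (A4) and (A5). Hence $\Sigma$ can be saturated by
adding derivable atoms, and this takes time polynomial in the sizes of $\Sigma$ and $\cN$.

From now on $\Sigma$ is saturated. A variable $c$ is a \emph{constant} if
$\emptyset\to c\in\Sigma$. Let $W$ be the set of the other variables, and let
$n=\max(|V|,2)$. A \emph{size function} is a map $s\colon V\to\mathbb N$ such that
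\begin{itemize}
\item $s(c)=1$ for constants $c$, and $s(u)\geq n^2$ for $u\in W$;
\item if $u\subseteq v\in\Sigma$, then $s(u)=s(v)$ when $v\subseteq u\in\Sigma$, and
$n\,s(u)\leq s(v)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:names}
For every size function $s$ there are sets $A_u$ with $|A_u|=s(u)$ such that
$A_u\subseteq A_v$ if and only if $u\subseteq v\in\Sigma$.
\end{lemma}

\begin{proof}
The unary inclusions in $\Sigma$ form a preorder on $V$. For its equivalence classes $Z$
choose pairwise disjoint sets $B_Z$. Let $A_u$ be the union of the $B_Z$ with $Z$ below or
equal to the class of $u$. We fix the sizes of the $B_Z$ from the bottom up so that
$|A_u|=s(u)$. At most $n-1$ classes lie strictly below $u$, and each contributes at most
$s(u)/n$ elements. Thus $|B_Z|\geq s(u)/n>0$ for $u\in Z$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:rename}
Let $\X$ be a team in which the number of values of $u$ defines a size function. Suppose
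that no variable of $W$ is uniformly distributed on its values, and that
$\X\models u\approx^*v$ whenever $u\approx v\in\Sigma$. Then the values of each variable
can be renamed so that $u\subseteq v$ and $u\approx v$ hold exactly when they belong to
$\Sigma$. Renaming does not affect atoms formed with $\to$, $\approx^*$ or $\ind$.
\end{lemma}

\begin{proof}
Rename the values of $u$ to the elements of $A_u$. Variables in one $\approx$-class of
$\Sigma$ have the same set $A_u$ and the same multiset of probabilities, so we can give
them a common distribution. For $u\in W$ the probabilities are not all equal, and hence
they have at least $s(u)\geq n$ different arrangements on $A_u$. Different classes in $W$
can therefore be given different distributions. Constants with the same set $A_u$ lie in
one class by (A6).
\end{proof}

For the classes $\cA$ and $\cC$, the family $\cN$ consists of $\emptyset$ and the
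singletons. In that case we define the \emph{rank} $r(u)$ as the number of $Y\in\cN$ with
$Y\preceq u\in\Sigma$ and $u\preceq Y\notin\Sigma$. If $u\preceq v\in\Sigma$, then
$r(u)\leq r(v)$, with equality exactly when $v\preceq u\in\Sigma$. By (S3) and (S5),
$r(u)=0$ exactly when $u$ is a constant.

\subsection{The class $\cA$}

\begin{proposition}\label{prop:A}
The rules are complete for $\cA$, and $\cA$ has Armstrong teams.
\end{proposition}

\begin{proof}
\emph{Normalization.}
Call $\vec x\subseteq\vec y$ \emph{coherent} if $x_i$ and $x_j$ are the same variable
whenever $y_i$ and $y_j$ are, and $x_i$ is $y_i$ whenever $y_i$ is a constant. Call
$\vec x\approx\vec y$ coherent if both corresponding inclusions are. Call
$\vec x\ind\vec y$ coherent if its sides share only constants.

The independence atoms of $\Sigma$ are coherent by (s3). If some other atom of $\Sigma$ is
incoherent, we can derive $uv\subseteq ww$ for two different variables $u$ and $v$. This is
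a projection if the first requirement fails. If the second fails, apply (A2) to
$x_i\subseteq y_i$, $y_i\subseteq y_i$ and $y_i\ind y_i$; the last atom comes from (I1) and
(A4). We then replace $u$ by $v$ everywhere, delete $u$ from $V$, and saturate again. By
(A3) every atom is interderivable with its image, and a team over the smaller set is
extended by copying $v$ to $u$. After at most $|V|$ rounds, all atoms are coherent.

The \emph{core} of a coherent inclusion or marginal identity atom is obtained by deleting
the positions at which the right side has a constant or repeats an earlier variable. The
core of a coherent independence atom is obtained by deleting constants and repetitions.
Given the constancy atoms, a coherent atom is interderivable with its core. Indeed,
repetitions are restored by (M3) and (I3), and constants by (A4), (A2) and the product rule.

Let $\Sigma_0$ consist of the cores of the $\approx$ and $\ind$ atoms of $\Sigma$. These are
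proper atoms over $W$, and the notions of Section~\ref{sec:joint} now refer to $\Sigma_0$.
For $u,v\in W$ we have $u\sim v$ if and only if $u\approx v\in\Sigma$. Let $\Gamma$ consist
of the cores of the inclusion atoms of $\Sigma$ and of the two inclusions given by each of
its $\approx$ atoms.

\emph{Admissible patterns.}
By (S4), $s(u)=n^{2r(u)}$ is a size function. Take the sets $A_u$ and $B_Z$ from the proof of
Lemma~\ref{lem:names}, and let $A$ be their union. By coherence, each constant $c$ forms a
class of its own, and $A_c$ has a single element $t_c$. Every other class has
$|B_Z|\geq n$. Hence there is a map $\beta\colon A\to V$ that sends each $B_Z$ onto $Z$.
Note that $t\in A_u$ if and only if $\beta(t)\subseteq u\in\Sigma$.

Patterns are now partial functions from $W$ to $A$, with the convention that $a(c)=t_c$ for
constants $c$. Let $K$ be the least set of patterns such that
\begin{enumerate}[label=(k\arabic*)]
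\item $a\in K$ if $\beta(a(u))=u$ for all $u\in\Dom(a)$;
\item if $\vec x\subseteq\vec y\in\Gamma$, $I$ is a list of distinct positions, and $a\in K$
is defined on $\vec x_I$, then $\vec y_I\mapsto a(\vec x_I)$ is in $K$;
\item if $\vec x\ind\vec y\in\Sigma_0$, and $a,b\in K$ have domains within $\vec x$ and
$\vec y$ respectively, then $a\cup b\in K$.
\end{enumerate}
Induction along this definition shows that $K$ is closed under restrictions, that
$a(u)\in A_u$ for $a\in K$, and that
\begin{equation}\label{eq:K}
(\vec y\mapsto\vec t\,)\in K\quad\text{implies}\quad\Sigma\vdash\beta(\vec t\,)\subseteq\vec y.
\end{equation}
For \eqref{eq:K}, the step (k2) uses transitivity, after (A2) has been used to append the
constants of $\vec x_I$. The step (k3) is (A2). Conversely, (k1) and (k2) give
$(u\mapsto t)\in K$ for all $u\in W$ and $t\in A_u$.

\emph{The team.}
For each $\approx^*$-class $Q\subseteq W$ of $\Sigma$, choose a set $P_Q$ of $s(u)$ positive
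integers, where $u\in Q$. Take these sets to be pairwise disjoint. For $u\in Q$ choose a
bijection $\kappa_u\colon A_u\to P_Q$, in such a way that $\kappa_u=\kappa_v$ if and only if
$u\approx v\in\Sigma$. There are enough bijections, since $s(u)\geq n$.

Let $\kappa$ be a weighting with $\kappa(u\mapsto t)=\kappa_u(t)$ for $t\in A_u$. On patterns
with at least two variables and a domain that is not split, let it take different values on
different equivalence classes. Put $m(a)=\mu(a)$ for $a\in K$, and $m(a)=0$ otherwise. Let
$\X$ be given by Lemma~\ref{lem:realize}, with each constant $c$ set to $t_c$. We take $p$ so
small that each $u\in W$ has the value $*$ with probability greater than $1/2$.

The other values of $u\in W$ are the $t\in A_u$, with probabilities $p\,\kappa_u(t)$. Hence no
variable of $W$ is constant in $\X$. Moreover, for $u,v\in W$ the atoms $u\approx v$ and
$u\approx^*v$ hold exactly when they belong to $\Sigma$. By (S2) and the properties of the
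rank, the same is true of the $\approx^*$ atoms that involve a constant or the empty tuple.

By (k2), (k3) and closure under restrictions, the indicator function of $K$ satisfies the
conditions of Lemma~\ref{lem:realize} for the atoms of $\Sigma_0$. So does $\mu$, and so does
their product $m$. Thus $\X\models\Sigma_0$.

Next let $\vec x\subseteq\vec y\in\Gamma$. Consider an assignment in the support, with marked
part $a$, and let $I$ list the positions at which it does not map $\vec x$ to $*$. By (k2),
$\vec y_I\mapsto a(\vec x_I)$ is in $K$. The assignment with exactly this marked part lies in the
support, and it gives $\vec y$ the required value. Hence $\X$ satisfies all the given atoms.

\emph{True atoms are derivable.}
Fix a pattern $a^\circ$ with domain $W$ that satisfies (k1). It is an assignment in the support
of $\X$, and it is injective on $V$. So different variables are not almost surely equal. It
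follows that every $\subseteq$, $\approx$ or $\ind$ atom true in $\X$ is coherent, and we may
pass to its core.

If $\X\models\vec x\subseteq\vec y$, then $a^\circ(\vec x)$ is a value of $\vec y$. Therefore
\begin{equation}\label{eq:cinc}
(\vec y\mapsto a^\circ(\vec x))\in K,
\end{equation}
and \eqref{eq:K} shows that the atom is derivable.

If $\X\models\vec x\ind\vec y$, then Lemma~\ref{lem:weights}(ii) gives \eqref{eq:cind}, because
$m=\mu$ on the restrictions of $a^\circ$.

If $\X\models\vec x\approx\vec y$, put $\vec t=a^\circ(\vec x)$. The numbers
$m(\vec x_I\mapsto\vec t_I)$ and $m(\vec y_I\mapsto\vec t_I)$ are equal and positive, so both are
values of $\mu$. As in the proof of Theorem~\ref{thm:joint}, Lemma~\ref{lem:weights}(iii) gives
\eqref{eq:cid} for $|I|\geq2$. For $|I|=1$ we already know that $x_i\approx y_i\in\Sigma$. In the
last two cases Lemma~\ref{lem:derive} completes the proof.
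\end{proof}

\begin{proposition}\label{prop:Acomplexity}
Implication for $\cA$ is in $\PSPACE$. It is in $\PTIME$ when the arity of inclusion and marginal
identity atoms is bounded. It is $\PSPACE$-hard for inclusion atoms alone, and for marginal
identity atoms alone.
\end{proposition}

\begin{proof}
Normalization takes polynomial time, and it decides the constancy and $\approx^*$ atoms. By the
previous proof, any other atom is implied if and only if it is coherent and its core satisfies
\eqref{eq:cind}, \eqref{eq:cid} or \eqref{eq:cinc}, according to its kind.

The relation $\sim$ is reachability in a graph whose vertices are tuples. Thus \eqref{eq:cind} and
\eqref{eq:cid} can be tested in polynomial space. For \eqref{eq:cinc}, we search backwards through
(k1)--(k3), nondeterministically and depth first. Restricting the final pattern of a derivation
does not increase its height. We may therefore assume that in (k2) the pattern $a$ is defined only
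on $\vec x_I$, and that in (k3) both patterns are nonempty. The pending patterns then have at most
$|\vec y|$ variables in total, and they use only values from $a^\circ(\vec x)$. By Savitch's
theorem, polynomial space suffices.

Suppose that inclusion and marginal identity atoms have arity at most $k$. There are polynomially
many tuples of length at most $k$, and polynomially many patterns that the search can meet. A longer
tuple is $\sim$-related only to itself. Hence \eqref{eq:cid} and \eqref{eq:cinc} can be tested, and
splittings can be found, in polynomial time. Condition \eqref{eq:cind} is handled by the recursive
test after Lemma~\ref{lem:derive}.

Hardness for inclusion atoms is proved in \cite{CFP}. For marginal identity we combine that
reduction with the observation that deterministic computations may be traversed in both directions
\cite{LP}. Take a deterministic linear-space machine for a $\PSPACE$-complete language. Assume that
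it has one accepting configuration on each tape length $\ell$, and that this configuration has no
successor. Configurations are words $\gamma_1\cdots\gamma_\ell$ in which exactly one symbol carries
the head and the state. Each move rewrites two adjacent symbols.

Use variables $(\gamma,j)$, and code a configuration by the tuple
$(\gamma_1,1)\cdots(\gamma_\ell,\ell)$. For each $j<\ell$ and each move that rewrites
$\gamma\delta$ to $\gamma'\delta'$, take the atom
\[
\vec z_j\,(\gamma,j)\,(\delta,j+1)\ \approx\ \vec z_j\,(\gamma',j)\,(\delta',j+1),
\]
where $\vec z_j$ lists all variables with a head-free symbol and a position other than $j$ and $j+1$.
No tuple is split, so a proper atom $\vec x\approx\vec y$ is implied if and only if
$\vec x\sim\vec y$. One step of $\sim$ leads from a configuration exactly to its successor and its
predecessors. By determinism, the configurations that lead to acceptance form a single $\sim$-class.
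So the initial and the accepting configuration are related if and only if the machine accepts.
\end{proof}

\subsection{The class $\cB$}

The remaining two models are built from independent coins. A \emph{fair} coin has probabilities
$1/2$ and $1/2$, and a \emph{biased} coin has probabilities $1/3$ and $2/3$. A tuple of $h_+$ fair
and $h_-$ biased coins has $2^{h_++h_-}$ values and $h_-+1$ different probabilities. Two such tuples
therefore satisfy $\approx^*$ if and only if they have the same numbers $h_+$ and $h_-$.

\begin{proposition}\label{prop:B}
The rules are complete for $\cB$, the class has Armstrong teams, and its implication problem is in
$\PTIME$.
\end{proposition}

\begin{proof}
We construct a team that satisfies a small atom of $\cB$ exactly when the atom belongs to the
saturated set $\Sigma$. Taking $\cN$ to be the family of all subsets of $V$ then gives completeness
and an Armstrong team. Taking the least family that is admissible for the premises and the
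conclusion shows that saturation decides implication in polynomial time.

Let $\cl(X)$ be the closure of $X$ under the dependence atoms of $\Sigma$. Let $\cL$ be the family of
closed sets, and let $\ell=|\cL|$. For $C,D\in\cL$, write $C\sqsubseteq D$ if $C\subseteq D$, or if
$C\subseteq\cl(X)$ and $\cl(Y)\subseteq D$ for some $X\preceq Y\in\Sigma$. For $X,Y\in\cN$, the
inclusion $\cl(X)\subseteq\cl(Y)$ implies $X\preceq Y\in\Sigma$. It follows that $\sqsubseteq$ is a
preorder, and that $\cl(X)\sqsubseteq\cl(Y)$ if and only if $X\preceq Y\in\Sigma$.

If $C\subsetneq D$, then $D\not\sqsubseteq C$. Otherwise we would have
$\cl(Y)\subseteq C\subsetneq D\subseteq\cl(X)$ for some $X\preceq Y\in\Sigma$. Then
$X\to Y\in\Sigma$, and (S5) would give $\cl(X)\subseteq\cl(Y)$.

Let $r(C)<\ell$ be the number of closed sets strictly $\sqsubseteq$-below $C$. Thus
$r(\cl(\emptyset))=0$, and $C\subsetneq D$ implies $r(C)<r(D)$. Declare $C$ and $D$ equivalent if
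they are equal, or if they are the closures of the two sides of a $\approx^*$ atom of $\Sigma$. By
(S1) and (S2) this is an equivalence relation, and $r$ is constant on its classes. Number the classes
by $\tau\colon\cL\to\{0,\dots,\ell-1\}$, with $\tau(\cl(\emptyset))=0$.

For a large integer $M$, define integers $w_+(C)$ and $w_-(C)$ from the top down by
\[
\sum_{D\in\cL,\ D\supseteq C}w_\pm(D)=M^{\ell-r(C)}\pm\tau(C).
\]
They are positive. Indeed, by induction each $w_\pm(D)$ with $D\supsetneq C$ lies between $1$ and
$M^{\ell-r(C)-1}+\ell$, and there are fewer than $\ell$ such sets $D$.

For each $C\in\cL$, toss $w_+(C)$ fair and $w_-(C)$ biased coins. The value of a variable $u$ is the
list of the outcomes for all $C$ with $u\notin C$. A set $X$ sees the coins of $C$ exactly when
$\cl(X)\not\subseteq C$. So it sees
\[
h_\pm(X)=M^\ell-M^{\ell-r(\cl(X))}\mp\tau(\cl(X))
\]
coins of the two sorts.

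If $\cl(Y)\subseteq\cl(X)$, then $X$ sees all the coins that $Y$ sees. Otherwise $Y$ sees the coins
of $\cl(X)$, and $X$ does not. Thus $X\to Y$ holds exactly when it is in $\Sigma$. Since $h_--h_+$
determines $\tau$, and $\tau$ determines $r$, the same is true of $X\approx^*Y$.

Finally, the number of values of $u$ depends only on $r(\cl(u))$. It is $1$ at rank $0$, and for
large $M$ it grows by a factor of at least $n^2$ with each increase in rank. By (S4) it is a size
function. Every $u\in W$ sees a biased coin, so Lemma~\ref{lem:rename} takes care of the unary
$\subseteq$ and $\approx$ atoms.
\end{proof}

\subsection{The class $\cC$}

\begin{proposition}\label{prop:C}
The rules are complete for $\cC$, the class has Armstrong teams, and its implication problem is in
$\PTIME$.
\end{proposition}

\begin{proof}
Let $\vec x\down$ be the set of all $w\in W$ such that $x_i\to w\in\Sigma$ for some $i$. The atoms
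$\vec x\to\vec x\down$ and $\vec x\down\to\vec x$ are derivable. So, by (A4), $\vec x\ind\vec y$ is
interderivable with $\vec x\down\ind\vec y\down$. Let $\Sigma_0$ consist of the atoms
$\vec x\down\ind\vec y\down$ for $\vec x\ind\vec y\in\Sigma$. They are proper by (s3). A set is split
with respect to $\Sigma_0$ exactly when it straddles one of these atoms.

We use two independent sources of randomness.
\begin{itemize}
\item For each set $S\subseteq W$ with $|S|\geq2$ that is not split, choose bits
$(b_{S,w})_{w\in S}$ uniformly subject to having even parity, as in \cite{GPP}. Different sets are
treated independently.
\item For each class $Z\subseteq W$ of variables that determine each other according to $\Sigma$,
toss $w_+(Z)$ fair and $w_-(Z)$ biased coins.
\end{itemize}
The value of $u$ is the list of the bits $b_{S,w}$ with $w\in u\down$ and of the coins of the classes
$Z\subseteq u\down$. The parity bits seen by $u$ are uniform on a vector space over $\mathbb F_2$.
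They thus amount to $d(u)$ fair coins, where $d(u)$ is the dimension of that space.

Number the $\approx^*$-classes of $\Sigma$ in $W$ by $\tau\colon W\to\{0,\dots,n\}$. For a large
integer $M$, define $w_\pm$ from the bottom up by
\[
d(u)+\sum_{Z\subseteq u\down}w_+(Z)=M^{r(u)}-\tau(u),\qquad
\sum_{Z\subseteq u\down}w_-(Z)=M^{r(u)}+\tau(u)\qquad(u\in W).
\]
By (S2), these equations depend only on the class $Z$ of $u$. By (S5), every other class contained in
$u\down$ has smaller rank. Since $d(u)$ does not depend on $M$, the solution is positive for large $M$.

As before, the atoms of arity at most $1$ formed with $\to$ and $\approx^*$ hold exactly when they are
in $\Sigma$. A variable $u\in W$ has $4^{M^{r(u)}}$ values and sees a biased coin. Hence
Lemma~\ref{lem:rename} arranges the same for the unary $\subseteq$ and $\approx$ atoms.

Consider now $\vec x\ind\vec y$. If $\vec x\down$ and $\vec y\down$ intersect, the two sides share a
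coin and the atom fails. Otherwise they see disjoint sets of coins and bits. Any proper subfamily of
$(b_{S,w})_{w\in S}$ is jointly uniform. So the atom fails exactly when, for some $S$, the two sides
both see bits of $S$ and together see all of them. This happens exactly when \eqref{eq:cind} fails for
$\vec x\down\ind\vec y\down$.

Hence the team satisfies $\Sigma$, and every independence atom true in it is derivable by
Lemma~\ref{lem:derive}. The recursive test for \eqref{eq:cind} runs in polynomial time.
\end{proof}

Propositions~\ref{prop:A}--\ref{prop:C} together prove Theorem~\ref{thm:main}(i).

\section{The undecidable classes}\label{sec:undec}

A \emph{system} consists of a finite set $\Lambda$ of symbols, two distinguished symbols $e$ and $f$,
and a set $R$ of equations $ab=c$ with $a,b,c\in\Lambda$. For every $g\in\Lambda$, we require $R$ to
contain $eg=g$ and $ge=g$, and also $g\bar g=e$ and $\bar gg=e$ for some $\bar g\in\Lambda$. A
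\emph{solution} in a group $H$ is a map $\Lambda\to H$ that satisfies $R$. The system is
\emph{trivial} if every solution in a finite group sends $f$ to $1$.

We use two classical results. Slobodskoi \cite{Slo} proved that no algorithm decides, given a finite
group presentation and a word, whether the word is trivial in every finite quotient. By naming
inverses and the prefixes of the words involved, it follows that triviality of systems is undecidable.
Malcev \cite{Mal} proved that finitely generated linear groups are residually finite. So if a system
is trivial, then every solution in $\mathrm{GL}_d(\mathbb R)$ also sends $f$ to $1$.

\subsection{Binary identities and unary dependence}

The first reduction adapts those of \cite{CV,Mit}. It uses the fact that $u\to v$ is equivalent to
$uv\approx^*u$ \cite{HHKKV}.

\begin{proposition}\label{prop:und1}
Implication is undecidable for any arity class that contains binary $\subseteq$ or binary $\approx$
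atoms, and also contains unary $\to$ or binary $\approx^*$ atoms.
\end{proposition}

\begin{proof}
Given a system, take variables $x$, $y_g$ and $y'_g$ for $g\in\Lambda$, and the premises
\[
x\to y_g,\qquad y_g\approx x,\qquad xy'_g\approx xy_g\quad(g\in\Lambda),\qquad
y_by'_c\approx xy_a\quad(ab=c\in R).
\]
The conclusion is $xy_f\approx xy_e$. In the variant for inclusion atoms, each $\approx$ premise is
replaced by two inclusions, and the conclusion by $xy_f\subseteq xy_e$.

In a model of either set of premises, $y_g=y'_g=F_g(x)$ for a permutation $F_g$ of the values of $x$.
The last premise gives $F_c=F_aF_b$. So $g\mapsto F_g$ is a solution in a finite group. If the system
is trivial, then $y_f=y_e$, and the conclusion holds.

Conversely, take a solution $\rho$ in a finite group $H$ with $\rho(f)\neq1$. Let $x$ be uniform on
$H$, and put $y_g=y'_g=\rho(g)x$. Then both sets of premises hold, and both conclusions fail.
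\end{proof}

\subsection{Conditional independence of three variables}

The next reduction has neither identities nor tuples at its disposal. We view conditional expectations
as linear maps, and use a chain of intertwining maps in place of identities.

\begin{proposition}\label{prop:und2}
It is undecidable whether a finite set of atoms of the forms $x\ind y$ and $x\ind_zy$, with $x,y,z$
distinct single variables, implies an atom $x\ind y$.
\end{proposition}

\begin{proof}
In any team, let $H_x$ be the finite-dimensional inner product space of real functions of $x$ with mean
zero. Let $E_{xy}\colon H_y\to H_x$ be conditional expectation given $x$. Then $E_{yx}$ is the adjoint
of $E_{xy}$, the atom $x\ind y$ is equivalent to $E_{xy}=0$, and $x\ind_zy$ implies
$E_{xy}=E_{xz}E_{zy}$.

The \emph{fan} of a sequence $x_0,\dots,x_k$ of distinct variables is the set of atoms
$x_0\ind_{x_{i-1}}x_i$ for $2\leq i\leq k$. It implies
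\begin{equation}\label{eq:fan}
E_{x_0x_k}=E_{x_0x_1}E_{x_1x_2}\cdots E_{x_{k-1}x_k}.
\end{equation}
By taking adjoints, the fan of the reversed sequence implies \eqref{eq:fan} as well.

\emph{The instance.}
Given a system, add a new symbol $q$. Build a graph with a root $o$, a vertex $o'$ adjacent only to
$o$, and a $4$-cycle through $o$ for each $g\in\Lambda\cup\{q\}$ other than $e$. The cycles share only
$o$. Let $\omega_g$ be the walk from $o$ around the cycle of $g$, and let $\omega_e$ be the walk
$o,o',o,o',o$. For a word $\alpha$, let $\omega_\alpha$ be the concatenation of the walks of its letters.

The variables are $v^l$, for vertices $v$ and \emph{levels} $0\leq l\leq L$. The \emph{lift at level
$l$} of a walk $v_0,\dots,v_k$ is the sequence $v_0^l,v_1^{l+1},\dots,v_k^{l+k}$. Choose $L$ so that
$[1,L]$ contains pairwise disjoint intervals $[l_\eta,l_\eta+8]$ for $\eta\in R$, and $[l_0,l_0+16]$.
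The premises are the following.
\begin{enumerate}[label=(P\arabic*)]
\item For each ordered pair $(u,v)$ of adjacent vertices and each $l<L$, the atoms
$u^l\ind_{v^l}v^{l+1}$ and $u^l\ind_{u^{l+1}}v^{l+1}$.
\item For each equation $\eta=(ab=c)$, the fan of the lift of $\omega_{ab}$ and the fan of the reversed
lift of $\omega_{ce}$. Both lifts are taken at level $l_\eta$.
\item The fan of the lift of $\omega_{qfeq}$ at level $l_0$, and the atom $o^{l_0}\ind o^{l_0+16}$.
\item The fan of the sequence formed by the lift of $\omega_{qeeq}$ at level $0$ followed by
$o^{17},\dots,o^L$.
\end{enumerate}
The conclusion is $o^0\ind o^L$.

\emph{If the system is trivial, the conclusion is implied.}
Consider a model of the premises. Let $U^l_\alpha$ be the product of the maps $E$ along $\omega_\alpha$
inside level $l$. Let $T^{l,l'}$ be their product along $o^l,o^{l+1},\dots,o^{l'}$. By (P1),
\[
E_{u^lv^l}\,E_{v^lv^{l+1}}=E_{u^lv^{l+1}}=E_{u^lu^{l+1}}\,E_{u^{l+1}v^{l+1}}.
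\]
It follows that $U^l_\alpha T^{l,l'}=T^{l,l'}U^{l'}_\alpha$. It also follows that the product along a
lift of $\omega_\alpha$ from level $l$ to level $l'$ equals $U^l_\alpha T^{l,l'}$.

Write $U_\alpha=U^0_\alpha$ and $T=T^{0,L}$. By \eqref{eq:fan}, the premises (P2) give
$U^l_{ab}T^{l,l+8}=U^l_{ce}T^{l,l+8}$ for $l=l_\eta$. Multiply this by $T^{0,l}$ on the left and by
$T^{l+8,L}$ on the right, and treat (P3) in the same way. Together with (P4) we obtain
\[
U_aU_bT=U_cU_eT\quad(ab=c\in R),\qquad U_{qfeq}T=0,\qquad E_{o^0o^L}=U_{qeeq}T.
\]
The range $F$ of $T$ is invariant under all the maps $U_g$, including $U_q$. On $F$, the map $U_e$
commutes with $U_g$ for every $g\in\Lambda$, because $eg=g$ is in $R$. Also,
$U_e=(E_{o^0o'^0}E_{o'^0o^0})^2$ is self-adjoint. Hence $U_e$ is invertible on $F':=U_eF$, and $F'$ is
invariant under $U_g$ for $g\in\Lambda$.

The maps $U_gU_e^{-1}$ on $F'$ satisfy $R$. They are invertible, since $g\bar g=e$ is in $R$. By
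triviality and Malcev's theorem, $U_f=U_e$ on $F'$. That is, $U_fU_e=U_eU_e$ on $F$. Therefore
$E_{o^0o^L}=U_{qeeq}T=U_{qfeq}T=0$.

\emph{If the system is not trivial, there is a counterexample.}
Take a solution in a finite group $H$ that does not send $f$ to $1$. Let $\rho(g)$ be the matrix of the
image of $g$ in the regular representation on $\mathbb R^H$. Let $\rho(q)$ be the orthogonal projection
onto the basis vector of $1\in H$. Then $\rho(q)\rho(f)\rho(q)=0$, whereas $\rho(q)\rho(q)\neq0$.

For $g\neq e$, label the first edge of $\omega_g$ by $\rho(g)$. Label the other edges of the cycles, and
the edge from $o$ to $o'$, by the identity matrix. Reversed edges get the transposed labels. Write
$\lambda(u,v)$ for the label of $(u,v)$.

For $\varepsilon>0$ we define matrices $M_{xy}=M_{yx}^{\mathsf T}$ for all pairs of distinct variables.
First put
\[
M_{u^lv^l}=\varepsilon\lambda(u,v),\qquad M_{v^lv^{l+1}}=\varepsilon I,\qquad
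M_{u^lv^{l+1}}=\varepsilon^2\lambda(u,v),
\]
for all vertices $v$ and all $u$ adjacent to $v$. For each fan $x_0,\dots,x_k$ among the premises and
each $i\geq2$, put $M_{x_0x_i}=M_{x_0x_1}\cdots M_{x_{i-1}x_i}$. All remaining matrices are zero.

This is consistent. The pairs defined by fans are at least two levels apart. Fans from different
intervals use different levels, and every pair defined by (P4) involves level $0$. The two fans of an
equation $ab=c$ share only the pair of their endpoints, and both assign $\varepsilon^{16}\rho(c)$ to it.

By construction, $M_{xy}=M_{xz}M_{zy}$ for every premise $x\ind_zy$. Furthermore,
$M_{o^{l_0}o^{l_0+16}}=0$ and $M_{o^0o^L}\neq0$. No set of three variables carries two different
premises. Indeed, the atoms of (P1) occupy two levels and are determined by their variables. The atoms
of fans occupy three levels, and no two of them occupy the same three.

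Let $B$ be a set with $|H|+1$ elements. Choose $\varphi\colon B\to\mathbb R^H$ whose coordinates form an
orthonormal basis of the mean-zero functions for the uniform distribution on $B$. For an assignment $s$
with values in $B$, put $g_{xy}(s)=\varphi(s(x))^{\mathsf T}M_{xy}\,\varphi(s(y))$. Consider the
following density with respect to the uniform distribution on assignments:
\[
1+\sum_{\{x,y\}}g_{xy}+\sum_{\text{premises }x\ind_zy}\bigl(g_{xz}g_{zy}-g_{xy}\bigr).
\]
It is positive for small $\varepsilon$. Each summand other than $1$ averages to zero over any one of its
variables. For the variable $z$ in the last sum, this is the identity $M_{xz}M_{zy}=M_{xy}$. Thus the
density defines a team, and its marginal on a set of variables consists of the summands whose variables
lie in that set.

In particular, each variable is uniform, and each pair has density $1+g_{xy}$. So $x\ind y$ holds if and
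only if $M_{xy}=0$. The three variables of a premise $x\ind_zy$ have density $(1+g_{xz})(1+g_{zy})$, and
so the premise holds. All premises are therefore true, and the conclusion is false.
\end{proof}

\subsection{Unary independence and binary dependence}

For unbounded arity, the next proposition is due to Li \cite{Li}. We obtain it from
Proposition~\ref{prop:und2} by the standard representation of a conditional distribution as a random
function.

\begin{proposition}\label{prop:und3}
Implication is undecidable for any arity class that contains unary $\ind$ atoms, and also contains
binary $\to$ or binary $\approx^*$ atoms.
\end{proposition}

\begin{proof}
In an instance from Proposition~\ref{prop:und2}, replace each premise $x\ind_zy$ by
\[
w\to y,\qquad w\to z,\qquad u\ind w,\qquad uz\to x,
\]
where $u$ and $w$ are fresh. These atoms make $u$ independent of $yz$, and make $x$ a function of $u$ and
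$z$. Hence they imply $x\ind_zy$.

Conversely, a team that satisfies $x\ind_zy$ extends to one that satisfies the four atoms. Let $w$ be the
pair $(y,z)$, and let $u$ be a random function from the values of $z$ to the values of $x$. At the actual
value of $z$, this function returns the actual value of $x$. At every other value $c$, it returns an
independent sample from the distribution of $x$ given $z=c$. Given any value of $yz$, the distribution of
$u$ is then the product of all these conditional distributions. So $u\ind w$ holds, and the replacement
preserves implication.

To use $\approx^*$ instead of $\to$, replace $uz\to x$ by $t\to u$, $t\to z$, $t\to x$ and
$t\approx^*uz$, where $t$ is fresh. By (S5) these atoms imply $uz\to x$. If $uz\to x$ holds, they are
satisfied by $t=(u,z)$. Then express the unary dependence atoms by $\approx^*$, as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
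Let $\cD$ be contained in none of $\cA$, $\cB$ and $\cC$. If $\cD$ contains conditional independence
atoms, Proposition~\ref{prop:und2} applies. Assume that it does not. Since $\cD\not\subseteq\cA$, it
contains unary $\to$ or binary $\approx^*$ atoms. If it also contains binary $\subseteq$ or binary
$\approx$ atoms, Proposition~\ref{prop:und1} applies. Otherwise it contains independence atoms, because
$\cD\not\subseteq\cB$. It also contains binary $\to$ or binary $\approx^*$ atoms, because
$\cD\not\subseteq\cC$. Then Proposition~\ref{prop:und3} applies. So implication for $\cD$ is undecidable.

For each fixed number of values, the existence of a counterexample is a first-order sentence over the
ordered field of reals. By Tarski's theorem, non-implication is therefore recursively enumerable. Hence
implication is not.
\end{proof}

\section{Conclusion}

Marginal identity and independence have a finite joint axiomatization, and their implication problem has
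the same complexity as that of inclusion dependencies. Inclusion atoms, constancy atoms and unary
distribution equivalence can be added at no cost. Adding unary dependence, binary distribution equivalence
or any conditional independence destroys axiomatizability. Table~\ref{tab:results} summarizes the whole
classification.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Arity class & Implication & Propositions\\
\midrule
within $\cA$, with $\subseteq$ or $\approx$ of unbounded arity & $\PSPACE$-complete & \ref{prop:A}, \ref{prop:Acomplexity}\\
any other class within $\cA$, $\cB$ or $\cC$ & in $\PTIME$ & \ref{prop:A}--\ref{prop:C}\\
has binary $\subseteq$ or $\approx$, and unary $\to$ or binary $\approx^*$ & not r.e. & \ref{prop:und1}\\
has conditional independence & not r.e. & \ref{prop:und2}\\
has unary $\ind$, and binary $\to$ or $\approx^*$ & not r.e. & \ref{prop:und3}\\
\bottomrule
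\end{tabular}
\caption{Every arity class falls under one of these cases.}
\label{tab:results}
\end{table}

The classification does not cover restrictions other than arity. In particular, we leave open the problem
from \cite{Hir3} on \emph{saturated} conditional independence, in which each such atom mentions all
variables, combined with dependence, unary marginal identity and unary distribution equivalence. It would
also be interesting to know for which semirings of annotations the rules of Table~\ref{tab:core} remain
complete. Our construction uses subtraction and a small parameter, and so it does not transfer directly.

\begin{thebibliography}{99}\small
\bibitem{Arm} W.~W. Armstrong. Dependency structures of data base relationships. In \emph{IFIP Congress}, 580--583, 1974.
\bibitem{CFP} M.~A. Casanova, R.~Fagin, and C.~H. Papadimitriou. Inclusion dependencies and their interaction with functional dependencies. \emph{J. Comput. Syst. Sci.}, 28(1):29--59, 1984.
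\bibitem{CV} A.~K. Chandra and M.~Y. Vardi. The implication problem for functional and inclusion dependencies is undecidable. \emph{SIAM J. Comput.}, 14(3):671--677, 1985.
\bibitem{CKV} S.~S. Cosmadakis, P.~C. Kanellakis, and M.~Y. Vardi. Polynomial-time implication problems for unary inclusion dependencies. \emph{J. ACM}, 37(1):15--46, 1990.
\bibitem{DR} M.~Drton and T.~S. Richardson. Binary models for marginal independence. \emph{J. R. Stat. Soc. B}, 70(2):287--309, 2008.
\bibitem{DHKMV} A.~Durand, M.~Hannula, J.~Kontinen, A.~Meier, and J.~Virtema. Probabilistic team semantics. In \emph{FoIKS}, 2018. arXiv:1803.02180.
\bibitem{GPP} D.~Geiger, A.~Paz, and J.~Pearl. Axioms and algorithms for inferences involving probabilistic independence. \emph{Inf. Comput.}, 91(1):128--141, 1991.
\bibitem{HHKKV} M.~Hannula, \AA.~Hirvonen, J.~Kontinen, V.~Kulikov, and J.~Virtema. Facets of distribution identities in probabilistic team semantics. In \emph{JELIA}, 2019. arXiv:1812.05873.
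\bibitem{HIV} M.~Hannula, T.~Ismikhanov, and J.~Virtema. Dichotomy for axiomatising inclusion dependencies on K-databases. arXiv:2602.18390, 2026.
\bibitem{HKL} M.~Hannula, J.~Kontinen, and S.~Link. On the interaction of functional and inclusion dependencies with independence atoms. arXiv:2101.02466, 2021.
\bibitem{HV} M.~Hannula and J.~Virtema. Tractability frontiers in probabilistic team semantics and existential second-order logic over the reals. \emph{Ann. Pure Appl. Logic}, 173(10):103108, 2022. arXiv:2012.12830.
\bibitem{Hir1} M.~Hirvonen. The implication problem for functional dependencies and variants of marginal distribution equivalences. arXiv:2312.03579, 2023.
\bibitem{Hir2} M.~Hirvonen. Axiomatization of implication for probabilistic independence and unary variants of marginal identity and marginal distribution equivalence. In \emph{FoIKS}, 2024.
\bibitem{Hir3} M.~Hirvonen. Implication problems over positive semirings. arXiv:2510.08112; expanded version of a paper in \emph{FoIKS}, 2026.
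\bibitem{Hod} W.~Hodges. Compositional semantics for a language of imperfect information. \emph{Log. J. IGPL}, 5(4):539--563, 1997.
\bibitem{KY} L.~K\"uhne and G.~Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465, 2022.
\bibitem{LP} H.~R. Lewis and C.~H. Papadimitriou. Symmetric space-bounded computation. \emph{Theor. Comput. Sci.}, 19:161--187, 1982.
\bibitem{Li} C.~T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Trans. Inf. Theory}, 69(6):3493--3510, 2023.
\bibitem{Mal} A.~I. Malcev. On isomorphic matrix representations of infinite groups. \emph{Mat. Sb.}, 8(50):405--422, 1940.
\bibitem{Mat} F.~Mat\'u\v{s}. Stochastic independence, algebraic independence and abstract connectedness. \emph{Theor. Comput. Sci.}, 134:455--471, 1994.
\bibitem{Mit} J.~C. Mitchell. The implication problem for functional and inclusion dependencies. \emph{Inf. Control}, 56(3):154--173, 1983.
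\bibitem{Slo} A.~M. Slobodskoi. Unsolvability of the universal theory of finite groups. \emph{Algebra and Logic}, 20:139--156, 1981.
\bibitem{SZ} B.~Sturmfels and P.~Zwiernik. Binary cumulant varieties. \emph{Ann. Comb.}, 17:229--250, 2013.
\bibitem{Vaa} J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.
\bibitem{Yeu} R.~W. Yeung. A new outlook on Shannon's information measures. \emph{IEEE Trans. Inf. Theory}, 37(3):466--474, 1991.
\end{thebibliography}

\end{document}
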